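\documentclass[10pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sq}{\mathbb{S}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\core}{\mathfrak{C}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}

\title[Ergodic theorem on lattice circles]
{Pointwise ergodic theorem \\ on almost all lattice circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a two-dimensional form of Magyar's spherical ergodic theorem: for a totally ergodic
action of $\ZZ^2$ and $f\in L^p$, $p>1$, the averages over the circles $a^2+b^2=n$ converge at
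almost every point along a density one set of sums of two squares.
\end{abstract}

\maketitle

\section{Introduction}
Let $(T^z: z\in\ZZ^d)$ be a measure preserving action on a probability space $(X,\mathcal{B},\mu)$.
It is \emph{totally ergodic} if its restriction to $q\ZZ^d$ is ergodic for every $q\ge1$. In 2002
Magyar \cite{mag} proved that for such an action with $d\ge5$ the spherical averages
$$
A_nf(x)=\frac{1}{r(n)}\sum_{z\in S_n}f(T^zx),\qquad S_n=\{z\in\ZZ^d: |z|^2=n\},\quad r(n)=\#S_n,
$$
of a function $f\in L^2(\mu)$ converge almost everywhere to $\int f\,d\mu$. This paper deals with
the case $d=2$. Now $A_n$ is defined for $n$ in the set $\Sq$ of positive integers which are sums
of two squares, and Magyar's statement is false as it stands, because $r(n)$ is bounded along an
infinite sequence. The question is whether it holds for almost all radii.

Put $\Sq_N=\Sq\cap[1,N]$. Densities of subsets of $\Sq$ are taken relative to $\Sq_N$. Let
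$f_{\rm rat}$ be the conditional expectation of $f$ with respect to the $\sigma$-algebra generated
by the sets invariant under one of the groups $q\ZZ^2$. Our main result is
\begin{theorem}
	\label{thm:1}
	Let $1\le\varrho<p<\infty$. For every measure preserving action of $\ZZ^2$ and every
	$f\in L^p(\mu)$,
	$$
	\lim_{N\to\infty}\frac{1}{\#\Sq_N}\sum_{n\in\Sq_N}
	\big|A_nf(x)-A_nf_{\rm rat}(x)\big|^\varrho=0
	$$
	for almost every $x$. In particular, if the action is totally ergodic, then for almost every
	$x$ there is a set $R_x\subset\Sq$ of density one such that
	$$
	\lim_{n\to\infty,\ n\in R_x}A_nf(x)=\int_X f\,d\mu.
	$$
\end{theorem}
The form of this statement is forced. In Appendix \ref{apx:1} we show that total ergodicity is
necessary for the second assertion, that $R_x$ cannot be replaced by a set of positive upper
density independent of $x$, and that the first assertion fails for $\varrho>p$. We do not decide
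the endpoint $\varrho=p$, nor the case $f\in L^1(\mu)$.

The passage from bounded functions to $L^p(\mu)$ rests on
\begin{theorem}
	\label{thm:2}
	The maximal function
	$$
	W^*f=\sup_{N\ge1}\frac{1}{\#\Sq_N}\sum_{n\in\Sq_N}A_n|f|
	$$
	is bounded on $L^p(\mu)$ for every $1<p<\infty$.
\end{theorem}

Magyar's theorem depends on the maximal inequality of Magyar, Stein and Wainger \cite{MSW}, and on
a power saving on each individual sphere. Neither is available in the plane, where a typical circle
carries $(\log n)^{(\log2)/2+o(1)}$ points. For a Bernoulli shift $\|A_nf\|_{L^2}^2$ is a multiple
of $1/r(n)$, so its averages over $n$ are not even summable over dyadic scales. We therefore
expand $|A_nf|^2$ before integrating in $x$. This gives a bilinear average over pairs of Gaussian
integers $(ub,u\bar b)$. Pairs with $u$ or $b$ small are rare. For the other pairs, we move the
centre of the circle along their perpendicular bisector, and obtain a summable bound on the minor
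arcs. On the major arcs we use a sieve to dominate the averages at all scales by one quadratic
form, whose diagonal decays as a power of the denominator.

Several ingredients come from earlier work. The proof of Theorem \ref{thm:2} follows the treatment
of the primes by Mirek and Trojan \cite{MT1}, which goes back to Bourgain \cite{Bou} and Wierdl
\cite{wrl}: a maximal inequality is proved on residue classes for one denominator at a time, and
orthogonality in $L^2$ provides the decay. The majorant in Lemma \ref{lem:1} is a randomized version
of the smooth Selberg weight from \cite[Appendix D]{GT2}. Lemma \ref{lem:4} is a case of Bourgain's
multi-frequency inequality \cite{Bou}, proved as in \cite{MT2}. Showing first that one function in a
multilinear average is supported on major arcs is a step familiar from \cite{PP, KMT}. Averaging
over the prime factors from a chosen range is in the spirit of Daboussi and K\'atai \cite{kat}.

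Almost all lattice circles are known to be equidistributed in angle (see \cite{KK, EH}, and
\cite{KL} for finer statistics). Uniform distribution modulo one on the divisors of almost all
integers was studied in \cite{DHT}. Pointwise ergodic theorems with arithmetic weights were
obtained in \cite{CW} and, over the Gaussian integers, in \cite{GMM}. These concern averages in
which cancellation between different values of $n$ is allowed, whereas Theorem \ref{thm:1} has the
absolute value inside the sum. For actions of $\RR^2$ the circular ergodic theorem is due to Lacey
\cite{lac}. We are not aware of an earlier almost everywhere theorem for individual lattice
circles.

We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ for $A\lesssim B\lesssim A$. Constants are
absolute, apart from their dependence on Lebesgue exponents and on an arbitrarily small exponent
$\epsilon$. The scale $N$ runs through $\Lambda=\{2^j: j\ge j_0\}$, where $j_0$ is a large absolute
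constant, unless stated otherwise. An average over a finite set is denoted by $\EE$, and
$e(t)=e^{2\pi it}$.

\section{Preliminaries}
\label{sec:2}
We identify $\ZZ^2$ with $\ZZ[i]$ and put $\xi\cdot z=\operatorname{Re}(\xi\bar z)$, so that
$\xi\cdot(uv)=(\xi\bar v)\cdot u$. For $\xi\in\TT^2=\CC/\ZZ[i]$ let $e_\xi(z)=e(\xi\cdot z)$, and
let $\|\xi\|$ be the distance from $\xi$ to $\ZZ^2$ in the maximum norm. The letter $\ell$ always
denotes a prime congruent to $1$ modulo $4$, and $\omega(n)$ is the number of such primes dividing
$n$. For $n\in\Sq$ we have $r(n)=4r_0(n)$, where
$$
r_0(n)=\prod_{\ell^a\|n}(a+1),\qquad 2^{\omega(n)}\le r_0(n)\le\tau(n),
$$
and $\tau$ is the divisor function. Let $\mathcal{D}_N=\Sq\cap(N,2N]$, and let $\EE_N$ be the
average over $n\in\mathcal{D}_N$. The theorems of Landau and Mertens give
\begin{equation}
	\label{eq:1}
	\#\mathcal{D}_N\simeq\#\Sq_N\simeq\frac{N}{\sqrt{\log N}},\qquad
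	\prod_{y<\ell\le y'}\Big(1-\frac1\ell\Big)\simeq\Big(\frac{\log y}{\log y'}\Big)^{1/2}
	\quad(2\le y\le y').
\end{equation}
For a multiplicative function $h$ with values in $[0,1]$ we have (see \cite[Chapter III.3]{ten})
\begin{equation}
	\label{eq:2}
	\sum_{n\le N}h(n)\lesssim\frac{N}{\log N}
	\exp\Big(\sum_{\varpi\le N,\ \varpi\text{ prime}}\frac{h(\varpi)}{\varpi}\Big).
\end{equation}

We write $T^zf=f\circ T^z$. The spectral theorem assigns to each bounded Borel function $m$ on
$\TT^2$ an operator $m(T)$, so that $T^z$ corresponds to $\xi\mapsto e(\xi\cdot z)$ and
$\|m(T)f\|_{L^2}^2=\int|m|^2\,d\sigma_f$, where $\sigma_f$ is the spectral measure of $f$. Let
$P(E)=\ind{E}(T)$. By Wiener's theorem, the maximal function $M_q$ of the averages of $|T^{qz}f|$
over squares centred at $z=0$ is bounded on $L^p(\mu)$ for $p>1$, uniformly in $q$.

Fix a Schwartz function $\psi\ge0$ on $\RR^2$ with $\psi\ge1$ on the disc of radius $2$ and with
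$\hat\psi$ supported in the disc of radius $1/2$. For $U\ge1$ and a function $H$ on $\ZZ^2$ put
$$
\langle H\rangle_U=\frac1U\sum_{z\in\ZZ^2}\psi\big(z/\sqrt U\big)H(z).
$$
By Poisson summation,
\begin{equation}
	\label{eq:3}
	\langle1\rangle_U=\hat\psi(0),\qquad
	|\langle e_\xi\rangle_U|\lesssim\ind{\{\|\xi\|\le U^{-1/2}\}}.
\end{equation}

The congruence $\ell\mid|z|^2$ holds on a set of density $g(\ell)=(2\ell-1)/\ell^2$. For a product
$q$ of distinct primes $\ell$ define
$$
\chi_q(z)=\prod_{\ell\mid q}\big(\ind{\{\ell\mid|z|^2\}}-g(\ell)\big).
$$
This function is $q\ZZ^2$-periodic, all its frequencies have order exactly $q$ in $\TT^2$, and the
mean value of $|\chi_q|$ is at most $4^{\omega(q)}/q$.
\begin{lemma}
	\label{lem:1}
	Let $D\ge4$ and let $\kappa_\ell\in[0,1]$ for each $\ell$. There is a non-negative function
	$\nu=\sum_{q\le D}a_q\chi_q$ such that
	$$
	\nu(z)\ge\prod_{\ell\mid|z|^2}(1-\kappa_\ell)\quad(z\ne0),\qquad
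	|a_q|\lesssim C^{\omega(q)}\prod_{\ell\le D}\Big(1-\frac{2\kappa_\ell}{\ell}\Big),
	$$
	and $a_q=0$ if $\kappa_\ell=0$ for some $\ell\mid q$. Here $C$ is absolute.
\end{lemma}
\begin{proof}
	Let $R=\sqrt D$. Select each $\ell\le R$ independently with probability $\kappa_\ell$, and let
	$\Pi$ be the product of the selected primes. Fix a smooth real function $\phi$ supported in
	$[-1,1]$ with $\phi(0)=1$, and let $\nu(z)$ be the expectation of
	$$
	\bigg(\sum_{d\mid\gcd(\Pi,|z|^2)}(-1)^{\omega(d)}\phi\Big(\frac{\log d}{\log R}\Big)\bigg)^2.
	$$
	The square equals $1$ when $\Pi$ is coprime to $|z|^2$, which gives the lower bound. Expanding
	the square shows that $\nu$ is a combination of the $\chi_q$ with $q\le D$.

	Write $e^y\phi(y)=\int\Phi(t)e^{-ity}\,dt$ with a Schwartz function $\Phi$. With
	$w=(1+it)/\log R$, $w'=(1+it')/\log R$ and $h_\ell=1-(1-\ell^{-w})(1-\ell^{-w'})$ we have
	$$
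	\nu(z)=\iint\Phi(t)\Phi(t')\prod_{\ell\le R}
	\big(1-\kappa_\ell h_\ell\,(g(\ell)+\chi_\ell(z))\big)\,dt\,dt'.
	$$
	The functions $\chi_q$ are linearly independent. Hence $a_q=0$ if $q$ has a prime factor
	greater than $R$, and otherwise
	$$
	a_q=\iint\Phi(t)\Phi(t')\prod_{\ell\mid q}(-\kappa_\ell h_\ell)
	\prod_{\ell\le R,\ \ell\nmid q}\big(1-\kappa_\ell h_\ell g(\ell)\big)\,dt\,dt'.
	$$
	Now $|h_\ell|\le3$ and
	$|1-\kappa_\ell h_\ell g(\ell)|\le\exp(-\kappa_\ell g(\ell)+|1-h_\ell|g(\ell))$, while
	$$
	\sum_{\ell\le R}|1-h_\ell|\,g(\ell)\lesssim
	\sum_{\ell\le R}\frac1\ell\min\Big\{1,(1+|t|)\frac{\log\ell}{\log R}\Big\}\lesssim\log(2+|t|).
	$$
	The rapid decay of $\Phi$ gives the bound for $a_q$, since $\sum_{R<\ell\le D}1/\ell\lesssim1$.
\end{proof}

For $Q\ge1$ define
$$
\Theta(Q)=\big\{(a_1/q_1,a_2/q_2)\in\TT^2: a_j\in\ZZ,\ 1\le q_j\le Q\big\}
$$
and the major arcs
$$
\MM_N(Q)=\big\{\xi\in\TT^2:\|\xi-\theta\|\le QN^{-1/2}\text{ for some }\theta\in\Theta(Q)\big\}.
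$$
Both sets are symmetric under $\xi\mapsto-\xi$. Let $\square_U=\ZZ^2\cap[-U,U]^2$. We need the
following standard bilinear estimate.
\begin{lemma}
	\label{lem:2}
	There is $C_0\ge1$ with the following property. Let $0<\delta<1/2$, let
	$U,V\ge\delta^{-C_0}$ with $UV\ge\sqrt N$, and let $|\beta(k)|\le1$. Then for
	$\xi\notin\MM_N(\delta^{-C_0})$
	$$
	\EE_{u\in\square_U}\Big|\EE_{|k|\le V}\,\beta(k)\,e(k\,\xi\cdot u)\Big|^2\le\delta^2.
	$$
\end{lemma}
\begin{proof}
	Suppose that the inequality fails. Expanding the square, we find $\gtrsim\delta^2V$ integers
	$1\le k\le2V$ with $|\EE_{u\in\square_U}e(k\,\xi\cdot u)|\ge\delta^2/2$. For these
	$\|k\xi\|\lesssim\delta^{-2}U^{-1}$. Vinogradov's lemma \cite[Lemma 3.2]{GT1} says that if
	$k\alpha$ lies in a fixed arc of length $\eta\le\delta_1/2$ for at least $\delta_1K$ integers
	$1\le k\le K$, where $0<\delta_1<1/2$, then some $1\le q\lesssim\delta_1^{-O(1)}$ puts $q\alpha$
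	within $O(\eta\delta_1^{-O(1)}/K)$ of an integer. Applying it to both coordinates of $\xi$ we
	get $\xi\in\MM_N(\delta^{-C_0})$ for $C_0$ large enough.
\end{proof}

\section{Maximal function}
\label{sec:3}
\begin{proof}[Proof of Theorem \ref{thm:2}]
	By \eqref{eq:1} it suffices to bound $\sup_{N\in\Lambda}\EE_NA_nf$ for $f\ge0$. Take
	$\kappa_\ell=1/2$ and $D=N^{1/10}$ in Lemma \ref{lem:1}. Then $1/r(|z|^2)\le\nu(z)$ and
	$|a_q|\lesssim C^{\omega(q)}(\log N)^{-1/2}$. Therefore
	$$
	\sup_{N\in\Lambda}\EE_NA_nf\lesssim\sum_qC^{\omega(q)}K_qf,\qquad
	K_qf(x)=\sup_{N\ge q^{10}}\big|\big\langle\chi_q(z)f(T^zx)\big\rangle_N\big|.
	$$
	Splitting $z$ into residue classes modulo $q$ gives
	$$
	K_qf\lesssim q^{-2}\sum_{a\in\{0,\ldots,q-1\}^2}|\chi_q(a)|\,M_q(T^af),
	$$
	whence $\|K_qf\|_{L^p}\lesssim4^{\omega(q)}q^{-1}\|f\|_{L^p}$ for every complex $f$ and every
	$p>1$. It follows that the sublinear operator
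	$$
	\mathcal{K}_Q=\sum_{Q\le q<2Q}C^{\omega(q)}K_q
	$$
	has norm $O(Q^\epsilon)$ on each $L^p(\mu)$, $p>1$.

	Let $E_q$ be the set of points within $q^{-5}$ of a point of order $q$. By \eqref{eq:3} we have
	$K_qf=K_qP(E_q)f$ for $f\in L^2(\mu)$. If $Q\ge4$, the sets $E_q$ with $Q\le q<2Q$ are
	disjoint. Thus
	$$
	\|\mathcal{K}_Qf\|_{L^2}\lesssim Q^{-1+\epsilon}\sum_{Q\le q<2Q}\|P(E_q)f\|_{L^2}
	\lesssim Q^{-1/2+\epsilon}\|f\|_{L^2}.
	$$
	Interpolation shows that the norm of $\mathcal{K}_Q$ on $L^p(\mu)$ is $O(Q^{-c_p})$ for some
	$c_p>0$. We conclude by summing over dyadic $Q$.
\end{proof}

\section{A quadratic form on circles}
\label{sec:4}
Let $\mathcal{P}$ be the set of $b\in\ZZ[i]$ which are coprime to $\bar b$. These are the Gaussian
integers of odd norm with coprime coordinates. The quotients $\bar b/b$, $b\in\mathcal{P}$, form a
group $\mathcal{O}$, and $\bar b/b$ determines $b$ up to sign. By Hilbert's Theorem 90 every element
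of $\QQ(i)$ of norm one lies in $\mathcal{O}\cup i\mathcal{O}$. The elements of $\mathcal{O}$ are
congruent to $1$ modulo $2$, and those of $i\mathcal{O}$ are not.

For $z,z'\in S_n$ write $z\sim z'$ if $z'/z\in\mathcal{O}$. This relation has two classes, each of
size $r(n)/2$. We have $z\sim z'$ exactly when $(z,z')=(ub,u\bar b)$ with $u\in\ZZ[i]$ and
$b\in\mathcal{P}$, and then there are two such pairs $(u,b)$. For functions $G,G'$ on $\ZZ^2$ set
\begin{equation}
	\label{eq:4}
	\Gamma_n(G,G')=\frac12\sum_{\mathcal{C}}
	\big(\EE_{z\in\mathcal{C}}G(z)\big)\overline{\big(\EE_{z\in\mathcal{C}}G'(z)\big)}
	=\frac1{r(n)^2}\sum_{\substack{u\in\ZZ[i],\ b\in\mathcal{P}\\|ub|^2=n}}
	G(ub)\overline{G'(u\bar b)},
\end{equation}
where $\mathcal{C}$ runs over the two classes. We abbreviate $\Gamma_n(G,G)$ to $\Gamma_n(G)$, and
introduce the seminorms
$$
[G]_N=\EE_N\,\Gamma_n(G)^{1/2},\qquad
\|G\|_N=\big(\EE_N\,\EE_{z\in S_n}|G(z)|^2\big)^{1/2}.
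$$
Clearly $[G]_N\le(\EE_N\Gamma_n(G))^{1/2}\le\|G\|_N$. For a function $f$ on $X$ let
$f^x(z)=f(T^zx)$. Then $|A_nf(x)|^2\le\Gamma_n(f^x)$.

\subsection{Minor arcs}
\begin{proposition}
	\label{prop:1}
	There is $C_1\ge1$ with the following property. Let $0<\delta<1/2$, let $U,V\ge\delta^{-C_1}$
	with $\sqrt N\le UV\le8\sqrt N$, and let $|\alpha(u)|,|\beta(b)|\le1$. If
	$\sigma_h(\MM_N(\delta^{-C_1}))=0$, then
	$$
	\Big\|\EE_{u\in\square_U}\EE_{b\in\square_V}\,\alpha(u)\beta(b)\,T^{ub}f\cdot T^{u\bar b}h
	\Big\|_{L^2}\lesssim\delta\,\|f\|_{L^\infty}\|h\|_{L^2}.
	$$
\end{proposition}
\begin{proof}
	Assume $\|f\|_{L^\infty}=\|h\|_{L^2}=1$ and denote the average by $B$. We estimate $\int BF$
	for $\|F\|_{L^2}\le1$. Let $Q_1=\delta^{-C_0}$, $F_1=P(\MM_N(Q_1))F$ and $F_0=F-F_1$. For
	$b=b_1+ib_2$ we have $ub=b_1u+b_2iu$ and $u\bar b=b_1u-b_2iu$.

	Translating by $-b_1u$ under the integral, we obtain
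	$$
	\int BF_0\,d\mu=\EE_{b_2}\EE_u\,\alpha(u)\int T^{b_2iu}f\cdot T^{-b_2iu}h\cdot
	\EE_{b_1}\beta(b)T^{-b_1u}F_0\,d\mu.
	$$
	By the Cauchy--Schwarz inequality, the spectral theorem and Lemma \ref{lem:2},
	$$
	\Big|\int BF_0\,d\mu\Big|\le\EE_{b_2}\Big(\int_{\TT^2}\EE_u
	\big|\EE_{b_1}\beta(b)e(-b_1\xi\cdot u)\big|^2\,d\sigma_{F_0}(\xi)\Big)^{1/2}\le\delta.
	$$

	To treat $F_1$, partition $\MM_N(Q_1)$ into $J\lesssim Q_1^6\delta^{-2}$ Borel sets $E_j$ of
	diameter at most $\delta N^{-1/2}$, and pick $\eta_j\in E_j$. Since $|ub|\lesssim\sqrt N$,
	$$
	\Big\|T^{-ub}F_1-\sum_je(-\eta_j\cdot ub)P(E_j)F\Big\|_{L^2}\lesssim\delta.
	$$
	Translating by $-ub$ we get
	\begin{equation}
		\label{eq:5}
		\int BF_1\,d\mu=\sum_{j=1}^J\int f\cdot m_j(T)h\cdot P(E_j)F\,d\mu+O(\delta),
	\end{equation}
	where
	$$
	m_j(\xi)=\EE_{b_1}\EE_u\,\alpha(u)e(-b_1\eta_j\cdot u)\,
	\EE_{b_2}\beta(b)\,e\big(-b_2(\eta_j+2\xi)\cdot iu\big).
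	$$
	Let $Q_2=(J/\delta)^{C_0}$ and choose $C_1$ so that $2Q_1Q_2\le\delta^{-C_1}$. Multiplication by
	$i$ preserves $\square_U$. Hence Lemma \ref{lem:2} gives $|m_j(\xi)|\le\delta/J$, unless
	$\eta_j+2\xi\in\MM_N(Q_2)$. In the latter case $\xi\in\MM_N(2Q_1Q_2)$, which is a
	$\sigma_h$-null set. So each term of the sum in \eqref{eq:5} is at most $\delta/J$.
\end{proof}

Put $A=52C_1$ and let $Q_N$ be the least power of $2$ with $Q_N\ge(\log N)^A$.
\begin{proposition}
	\label{prop:2}
	Let $|f|\le1$, and let $h\in L^2(\mu)$ satisfy $\sigma_h(\MM_N(Q_N))=0$. There is a function
	$F_N\ge0$ with $\|F_N\|_{L^2}\lesssim(\log N)^{-2}\|h\|_{L^2}$ such that
	$$
	\big|\EE_N\Gamma_n(f^x,h^x)\big|\lesssim(\log N)^{-1/6}\|h^x\|_N+F_N(x).
	$$
\end{proposition}
\begin{proof}
	We split the pairs $(u,b)$ in \eqref{eq:4} into two families.

	\vspace{1ex}
	\noindent{\bf Short pairs: $\min\{|u|,|b|\}\le Q_N$.} Let $\omega^*(n)$ be the number of primes
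	$\ell>Q_N^2$ with $\ell\,\|\,n$. Each $z\in S_n$ is divisible by exactly one of the two Gaussian
	primes above such an $\ell$. If $|b|\le Q_N$, then $z=ub$ and $z'=u\bar b$ are divisible by the
	same one for all these $\ell$. If $|u|\le Q_N$, they are divisible by different ones for all
	these $\ell$. Thus each $z'\in S_n$ arises from at most $4r(n)2^{-\omega^*(n)}$ short pairs. The
	contribution of the short pairs is therefore at most
	$$
	4\,\EE_N\,2^{-\omega^*(n)}A_n|h|(x)\le4\big(\EE_N4^{-\omega^*(n)}\big)^{1/2}\|h^x\|_N.
	$$
	By \eqref{eq:1} and \eqref{eq:2}, $\EE_N4^{-\omega^*(n)}\lesssim(\log Q_N/\log N)^{3/8}$. This
	gives the first term.

	\vspace{1ex}
	\noindent{\bf Long pairs: $|u|,|b|>Q_N$.} Let $F_N$ be the modulus of
	$$
	\frac1{\#\mathcal{D}_N}\sum_{\substack{|u|,|b|>Q_N\\ b\in\mathcal{P}}}
	\frac{\ind{(1,2]}(|ub|^2/N)}{16\,r_0(|ub|^2)^2}\,T^{ub}f\cdot T^{u\bar b}\bar h.
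	$$
	We separate the variables $u$ and $b$. Each product $T^{ub}f\cdot T^{u\bar b}\bar h$ has norm at
	most $\|h\|_{L^2}$, so we may change the coefficients in the sum by a total of
	$O(N(\log N)^{-3})$. Let $Z=(\log N)^{24}$.

	First replace $\ind{(1,2]}$ by a smooth function $\eta$, supported in $[1,2]$ and equal to $1$ on
	$[1+1/Z,2-1/Z]$, with $0\le\eta\le1$ and $|\eta'|\lesssim Z$. Then
	$$
	\eta(y)=\int\tilde\eta(t)y^{it}\,dt,\qquad\int|\tilde\eta(t)|\,dt\lesssim Z.
	$$
	The number of pairs with $|ub|^2=n$ is at most $16(\tau*\tau)(n)$, and
	$\sum_{n\le2N}(\tau*\tau)(n)^2\lesssim N(\log N)^{15}$. By the Cauchy--Schwarz inequality, only
	$O(NZ^{-1/2}(\log N)^{15/2})$ pairs are affected, which is acceptable.

	Next write, by M\"obius inversion in two variables,
	$$
	\Big(\frac{r_0(k)r_0(k')}{r_0(kk')}\Big)^2=\sum_{d\mid k,\ d'\mid k'}\gamma(d,d').
	$$
	The left side is multiplicative in the pair $(k,k')$ and equals $1$ if $k=1$ or $k'=1$. Hence
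	$\gamma(d,d')=0$ unless $d$ and $d'$ have the same prime factors, and
	$|\gamma(d,d')|\le\tau(d)^3\tau(d')^3$. An Euler product now shows that
	\begin{equation}
		\label{eq:6}
		\sum_{d,d'}|\gamma(d,d')|\,\tau(d)\tau(d')\,(dd')^{-2/3}<\infty.
	\end{equation}
	We use this expansion with $k=|u|^2$ and $k'=|b|^2$. The number of pairs with $0<|ub|^2\le2N$,
	$d\mid|u|^2$ and $d'\mid|b|^2$ is $O(\tau(d)\tau(d')N(\log N)^3/(dd'))$. By \eqref{eq:6}, the terms
	with $dd'>Z$ have total weight $O(N(\log N)^3Z^{-1/3})$, and we discard them.

	Finally restrict to $U/2<|u|\le U$ and $V/2<|b|\le V$ with $U,V$ powers of $2$. Only $O(\log N)$
	pairs $(U,V)$ occur, and they satisfy $U,V>Q_N$ and $\sqrt N\le UV\le8\sqrt N$. For fixed
	$U,V,t,d,d'$ the coefficient has the form $\alpha(u)\beta(b)$ with $|\alpha|,|\beta|\le1$. The
	measure $\sigma_{\bar h}$ is the reflection of $\sigma_h$, so Proposition \ref{prop:1} applies
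	with $\delta=(\log N)^{-52}$. Since $\sum_{dd'\le Z}|\gamma(d,d')|\lesssim Z$, the remaining
	terms have norm
	$$
	\lesssim\frac{N}{\#\mathcal{D}_N}\,Z^2(\log N)\,\delta\,\|h\|_{L^2}
	\lesssim(\log N)^{-2}\|h\|_{L^2}.\qedhere
	$$
\end{proof}

\subsection{Major arcs}
In this subsection $s\ge0$ is an integer, $Q=2^s$, and $N$ runs through those elements of $\Lambda$
for which $Q\le Q_N$. Put
$$
\Theta_s=\Theta(Q)\setminus\Theta(Q/2),\qquad\LL_{s,N}=\MM_N(Q)\setminus\MM_N(Q/2),
$$
where nothing is removed if $s=0$. The points of $\Theta(Q)$ are $Q^{-2}$-separated, so the arcs
around them are disjoint. We fix $\varepsilon=1/(10A)$ and define
$$
I=\big\{\ell: Q^2<\ell\le\exp(Q^\varepsilon)\big\},\qquad
\Delta=\prod_{\ell\in I}\Big(1-\frac1\ell\Big)\lesssim\big((s+1)Q^{-\varepsilon}\big)^{1/2}.
$$
Note that $\exp(Q^{2\varepsilon})\le N^{1/100}$. The next lemma removes the weight $1/r$ at a cost
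which depends only on $Q$.
\begin{lemma}
	\label{lem:3}
	Let $N^{1/2}\le U\le N$. Let $H\ge0$ be a trigonometric polynomial on $\ZZ^2$, each frequency of
	which lies within $U^{-1/3}$ of a point whose order divides a product of four integers from
	$[1,Q]$. Then
	$$
	\sum_{\substack{0<|u|^2\le2U\\ \ell\nmid|u|^2\text{ for }\ell\in I}}\frac{H(u)}{r(|u|^2)}
	\lesssim\Delta\Big(\frac{s+1}{\log N}\Big)^{1/2}U\langle H\rangle_U.
	$$
	The same holds with $I$ replaced by the empty set and $\Delta$ by $1$.
\end{lemma}
\begin{proof}
	Use Lemma \ref{lem:1} with $D=N^{1/20}$, taking $\kappa_\ell=0$ for $\ell\le Q$, $\kappa_\ell=1$
	for $\ell\in I$, and $\kappa_\ell=1/2$ otherwise. The sum is at most $U\langle\nu H\rangle_U$. If
	$q>1$ and $a_q\ne0$, then $q$ has no prime factor below $Q+1$. Therefore every frequency $\xi$ of
	$\chi_qH$ satisfies
	$$
	\|\xi\|\ge(DQ^4)^{-1}-U^{-1/3}>U^{-1/2}.
	$$
	By \eqref{eq:3}, $\langle\nu H\rangle_U=a_1\langle H\rangle_U$, and \eqref{eq:1} gives the
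	required bound for $a_1$.
\end{proof}

\begin{proposition}
	\label{prop:3}
	For $\xi\in\LL_{s,N}$ we have
	\begin{equation}
		\label{eq:7}
		\EE_N\Gamma_n(e_\xi)\lesssim Q^{-\varepsilon/5}.
	\end{equation}
	Moreover, there is a positive semidefinite Hermitian form $\mathcal{Q}_s$ on $\CC^{\Theta_s}$,
	independent of $N$ and with diagonal entries $O(Q^{-\varepsilon/5})$, such that every
	$G=\sum_{\theta\in\Theta_s}c_\theta e_\theta$ satisfies
	\begin{equation}
		\label{eq:8}
		\|G\|_N^2\lesssim(s+1)^{1/2}\sum_\theta|c_\theta|^2,\qquad[G]_N^2\lesssim\mathcal{Q}_s(c).
	\end{equation}
\end{proposition}
\begin{proof}
	The first bound in \eqref{eq:8} follows from Lemma \ref{lem:3} with the empty set, $U=N$ and
	$H=|G|^2$, together with \eqref{eq:3}. It gives the other assertions for $s=0$, so let $s\ge1$.

	Let $\mathcal{M}$ be the set of products $m\le\exp(Q^{2\varepsilon})$ of distinct primes from
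	$I$, including $m=1$. Call $n$ \emph{good} if its largest divisor composed of primes from $I$
	belongs to $\mathcal{M}$. For $\ell\in I$ and $d\in\{\ell,\ell^2\}$, the proportion of
	$n\in\mathcal{D}_N$ divisible by $d$ is $O(1/d)$, by \eqref{eq:1}. Thus Markov's inequality gives
	\begin{equation}
		\label{eq:9}
		\EE_N\ind{\{n\text{ not good}\}}\lesssim\sum_{\ell\in I}\frac1{\ell^2}
		+Q^{-2\varepsilon}\sum_{\ell\in I}\frac{\log\ell}{\ell}\lesssim Q^{-\varepsilon}.
	\end{equation}

	Let $G$ be a trigonometric polynomial with frequencies in $\MM_N(Q)$. For $m\in\mathcal{M}$ put
	$$
	S_m^+=\{v\in S_m: v\equiv1\bmod2\},\qquad H_m(u)=\big|\EE_{v\in S_m^+}G(uv)\big|^2.
	$$
	Then $\#S_m^+=2^{\omega(m)+1}$, and all elements of $S_m^+$ are equivalent. If $n=mk$ with $k$
	coprime to $m$, the map $(u,v)\mapsto uv$ from $S_k\times S_m^+$ onto $S_n$ is two-to-one, and
	the class of $uv$ is determined by that of $u$. By convexity,
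	$\Gamma_n(G)\le\EE_{u\in S_k}H_m(u)$. The frequencies of $H_m$ are of the form
	$\xi\bar v-\xi'\bar v'$, with $\xi,\xi'$ frequencies of $G$. They lie within $O(Q(m/N)^{1/2})$ of
	points allowed in Lemma \ref{lem:3}. That lemma, with $U=N/m$, yields
	\begin{equation}
		\label{eq:10}
		\EE_N\ind{\{n\text{ good}\}}\Gamma_n(G)\lesssim\Sigma_N(G),\qquad
		\Sigma_N(G)=(s+1)^{1/2}\Delta\sum_{m\in\mathcal{M}}\frac{\langle H_m\rangle_{N/m}}{m}.
	\end{equation}

	We claim that
	\begin{equation}
		\label{eq:11}
		\Sigma_N(e_\xi)\lesssim Q^{-\varepsilon/5}\qquad(\xi\in\LL_{s,N}).
	\end{equation}
	Write $\xi=\theta+\zeta$ with $\theta\in\Theta(Q)$ and $|\zeta|\le2QN^{-1/2}$. By \eqref{eq:3},
	$\langle H_m\rangle_{N/m}$ is at most a constant times the proportion of pairs $v,v'\in S_m^+$
	for which $\|\xi(\bar v-\bar v')\|\le(m/N)^{1/2}$. The order $q$ of $\theta$ is at most $Q^2$,
	and $Q(m/N)^{1/2}$ is much smaller than $Q^{-2}$. So for such a pair
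	\begin{equation}
		\label{eq:12}
		\theta(\bar v-\bar v')=0\text{ in }\TT^2,\qquad|\zeta|\,|v-v'|\le2(m/N)^{1/2}.
	\end{equation}
	Write $v=ab$ and $v'=a\bar b$ with $b=b_1+ib_2\in\mathcal{P}$. Then $v-v'=2iab_2$. Since
	$\xi\notin\MM_N(Q/2)$, one of two cases occurs.
	\begin{itemize}
		\item $q>Q/2$. The first condition in \eqref{eq:12} implies $q\mid2|a|^2b_2$. As $|a|^2$
		divides $m$, it is coprime to $q$. Hence $q\mid2b_2$.
		\item $|\zeta|>QN^{-1/2}/2$. The second condition in \eqref{eq:12} implies
		$|b_2|\le2|b|/Q$.
	\end{itemize}
	In either case $b$ belongs to a set $\mathcal{R}$, independent of $m$, which has $O(R^2/Q)$
	points in the disc $|b|\le R$ for every $R\ge Q$.

	The pairs for which $b$ is a unit have $v'=\pm v$, and their proportion is $2^{-\omega(m)}$. For
	the other pairs $|b|^2$ divides $m$ and exceeds $Q^2$. Each such $b$ accounts for a proportion at
	most $1$. Writing $m=|b|^2m'$ we obtain
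	$$
	\Delta\sum_{m\in\mathcal{M}}\frac{\langle H_m\rangle_{N/m}}{m}\lesssim
	\Delta\prod_{\ell\in I}\Big(1+\frac1{2\ell}\Big)+\Delta\prod_{\ell\in I}\Big(1+\frac1\ell\Big)
	\sum_{\substack{b\in\mathcal{R}\\Q^2<|b|^2\le\exp(Q^{2\varepsilon})}}\frac1{|b|^2}
	\lesssim\Delta^{1/2}+Q^{2\varepsilon-1}.
	$$
	This proves \eqref{eq:11}. Since $\Gamma_n(e_\xi)\le1$, the bound \eqref{eq:7} follows from
	\eqref{eq:9}, \eqref{eq:10} and \eqref{eq:11}.

	Now let $G=\sum_{\theta\in\Theta_s}c_\theta e_\theta$. The non-zero frequencies of $H_m$ are at
	distance at least $Q^{-4}$ from $\ZZ^2$. By \eqref{eq:3}, $\langle H_m\rangle_{N/m}$ equals
	$\hat\psi(0)$ times the mean value of the periodic function $H_m$. Consequently
	$$
	\mathcal{Q}_s(c)=\Sigma_N(G)+(s+1)^{1/2}Q^{-\varepsilon}\sum_\theta|c_\theta|^2
	$$
	does not depend on $N$. Its diagonal entries are bounded by \eqref{eq:11}, because
	$\Theta_s\subset\LL_{s,N}$. Finally, by the Cauchy--Schwarz inequality,
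	$$
	[G]_N\le\big(\EE_N\ind{\{n\text{ good}\}}\Gamma_n(G)\big)^{1/2}
	+\big(\EE_N\ind{\{n\text{ not good}\}}\big)^{1/2}\|G\|_N\lesssim\mathcal{Q}_s(c)^{1/2}.\qedhere
	$$
\end{proof}

Let $R_N=Q\sqrt N$. Denote by $\core_N\subset\LL_{s,N}$ the set of $\xi$ such that
$\|\xi-\theta\|\le1/R_N$ for some $\theta\in\Theta_s$.
\begin{lemma}
	\label{lem:4}
	For $f\in L^2(\mu)$ we have $\big\|\sup_N|P(\core_N)f|\big\|_{L^2}\lesssim(s+1)\|f\|_{L^2}$.
\end{lemma}
\begin{proof}
	Let $L=\operatorname{lcm}(1,\ldots,Q)$, so that $\log L\lesssim Q$. There are $O(Q)$ scales
	$N<16L^2$. The sets $\core_N$ decrease, so the successive differences of $P(\core_N)f$ are
	orthogonal. The Rademacher--Menshov inequality bounds the supremum over these scales by
	$O(s+1)\|f\|_{L^2}$.

	Let $N_1$ be the first of the remaining scales. For $N\ge N_1$ we may replace $f$ by
	$P(\core_{N_1})f$. Compare $P(\core_N)$ with the average of $T^{Lk}$ over
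	$k\in\square_{R_N/L}$. If $\xi=\theta+\zeta\in\core_{N_1}$, then $L\theta=0$ and
	$L\|\zeta\|\le1/4$. So the two multipliers differ at $\xi$ by
	$$
	O\big(\min\{R_N\|\zeta\|,(R_N\|\zeta\|)^{-1}\}\big).
	$$
	The squares of these quantities have a bounded sum over $N$. The lemma now follows from the
	spectral theorem and the boundedness of $M_L$.
\end{proof}

\begin{theorem}
	\label{thm:3}
	Let $f\in L^2(\mu)$ and $g_{s,N}=P(\LL_{s,N})f$. Then
	\begin{align}
		\label{eq:13}
		\Big\|\sup_{N:\,Q_N\ge2^s}\,[g_{s,N}^x]_N\Big\|_{L^2(d\mu(x))}
		&\lesssim2^{-\varepsilon s/11}\|f\|_{L^2},\\
		\label{eq:14}
		\Big\|\sup_{N:\,Q_N\ge2^s}\,\|g_{s,N}^x\|_N\Big\|_{L^2(d\mu(x))}
		&\lesssim(s+1)^2\|f\|_{L^2}.
	\end{align}
\end{theorem}
\begin{proof}
	For $\theta\in\Theta_s$ let $f_{\theta,N}=P(\{\xi:\|\xi-\theta\|\le1/R_N\})f$, and let
	$y_N=P(\LL_{s,N}\setminus\core_N)f$. We decompose
	$$
	g_{s,N}^x=y_N^x+G_{x,N}+E_{x,N},\qquad
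	G_{x,N}=\sum_{\theta\in\Theta_s}f_{\theta,N}(x)\,e_\theta,
	$$
	and estimate the three terms separately.

	If $\xi\in\LL_{s,N}\setminus\core_N$, then the distance from $\xi$ to $\Theta(Q)$ lies between
	$Q^{-1}N^{-1/2}$ and $QN^{-1/2}$. For a given $\xi$ this happens for $O(s+1)$ scales. Thus
	$$
	\sum_N\int\|y_N^x\|_N^2\,d\mu=\sum_N\|y_N\|_{L^2}^2\lesssim(s+1)\|f\|_{L^2}^2,
	$$
	and by \eqref{eq:7}
	$$
	\sum_N\int[y_N^x]_N^2\,d\mu\le\sum_N\int\EE_N\Gamma_n(e_\xi)\,d\sigma_{y_N}(\xi)
	\lesssim(s+1)Q^{-\varepsilon/5}\|f\|_{L^2}^2.
	$$

	For fixed $z$, the function $x\mapsto E_{x,N}(z)$ is obtained from $f$ by the multiplier which
	equals $e(\xi\cdot z)-e(\theta\cdot z)$ for $\|\xi-\theta\|\le1/R_N$, $\theta\in\Theta_s$, and
	vanishes off $\core_N$. For $|z|^2\le2N$ it is $O(\sqrt N\|\xi-\theta\|)$. Summing a geometric
	series, we get
	$$
	\sum_N\int\|E_{x,N}\|_N^2\,d\mu\lesssim Q^{-2}\|f\|_{L^2}^2,
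	$$
	which is enough for both seminorms.

	It remains to treat $G_{x,N}$. Let $\mathcal{Q}$ be any positive semidefinite form on
	$\CC^{\Theta_s}$ with diagonal entries at most $\lambda$. We can write
	$\mathcal{Q}(c)=\sum_j|\sum_\theta a_{j\theta}c_\theta|^2$ with
	$\sum_j|a_{j\theta}|^2\le\lambda$. Let $N_*$ be the least scale under consideration. Applying
	Lemma \ref{lem:4} to each of the functions $\sum_\theta a_{j\theta}f_{\theta,N_*}$, and using
	orthogonality, we obtain
	$$
	\int\sup_N\mathcal{Q}\big((f_{\theta,N}(x))_\theta\big)\,d\mu
	\lesssim(s+1)^2\sum_j\sum_\theta|a_{j\theta}|^2\|f_{\theta,N_*}\|_{L^2}^2
	\le(s+1)^2\lambda\|f\|_{L^2}^2.
	$$
	Using this for the two forms in \eqref{eq:8} completes the proof.
\end{proof}

\section{Pointwise convergence}
\begin{proof}[Proof of Theorem \ref{thm:1}]
	Suppose first that $|f|\le1$ and $f_{\rm rat}=0$. Then $\sigma_f$ gives no mass to rational
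	points. Write $f=g_N+h_N$, where
	$$
	g_N=P(\MM_N(Q_N))f=\sum_{2^s\le Q_N}g_{s,N}.
	$$
	Since $\Gamma_n(f^x)\le1$, we have $|\Gamma_n(f^x,g_N^x)|\le\Gamma_n(g_N^x)^{1/2}$. Hence, by
	Proposition \ref{prop:2},
	\begin{equation}
		\label{eq:15}
		\EE_N|A_nf(x)|^2\le\EE_N\Gamma_n(f^x)
		\lesssim[g_N^x]_N+(\log N)^{-1/6}\big(1+\|g_N^x\|_N\big)+F_N(x).
	\end{equation}
	We show that each term on the right tends to zero almost everywhere as $N\to\infty$ in
	$\Lambda$. For the last one this follows from $\sum_{N\in\Lambda}\|F_N\|_{L^2}<\infty$. By
	\eqref{eq:14} the function
	$$
	\Psi(x)=\sum_{s\ge0}(s+1)^{-4}\sup_{N:\,Q_N\ge2^s}\|g_{s,N}^x\|_N
	$$
	belongs to $L^2(\mu)$, and $\|g_N^x\|_N\lesssim(\log\log N)^4\Psi(x)$. This settles the second
	term. For $N\ge N_1$ the function $g_{s,N}$ does not change if $f$ is replaced by
	$P(\MM_{N_1}(2^s))f$. So \eqref{eq:13} gives
	$$
	\Big\|\limsup_{N\to\infty}\,[g_N^x]_N\Big\|_{L^2}
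	\lesssim\sum_{s\ge0}2^{-\varepsilon s/11}\sigma_f\big(\MM_{N_1}(2^s)\big)^{1/2}.
	$$
	As $N_1\to\infty$, the sets $\MM_{N_1}(2^s)$ decrease to the $\sigma_f$-null set $\Theta(2^s)$.
	By dominated convergence the right side tends to zero.

	We have proved that $\EE_N|A_nf(x)|^2\to0$ almost everywhere. As $|A_nf|\le1$, the same is true
	with any exponent $\varrho\ge1$. Summing over dyadic blocks with the help of \eqref{eq:1} gives
	the first assertion of the theorem for bounded $f$ with $f_{\rm rat}=0$.

	Now let $f\in L^p(\mu)$. Choose bounded functions $f_k\to f$ in $L^p(\mu)$ and put
	$d_k=(f-f_k)-(f-f_k)_{\rm rat}$. The function $f_k-(f_k)_{\rm rat}$ is covered by the case
	already proved. By the inequalities of Minkowski and Jensen, with $N$ running through all
	positive integers,
	$$
	\limsup_{N\to\infty}\Big(\frac1{\#\Sq_N}\sum_{n\in\Sq_N}|A_n(f-f_{\rm rat})|^\varrho\Big)^{1/\varrho}
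	\le\big(W^*|d_k|^\varrho\big)^{1/\varrho}
	$$
	almost everywhere. Theorem \ref{thm:2}, with exponent $p/\varrho>1$, bounds the $L^p$ norm of
	the right side by $O(\|f-f_k\|_{L^p})$. Letting $k\to\infty$ proves the first assertion.

	If the action is totally ergodic, then $f_{\rm rat}=\int f\,d\mu$. A non-negative sequence whose
	Ces\`aro means tend to zero converges to zero along a set of density one. This gives the second
	assertion.
\end{proof}

\appendix
\section{Sharpness of Theorem \ref{thm:1}}
\label{apx:1}
\noindent{\bf The set of radii must depend on the point.} Consider the shift on
$\{-1,1\}^{\ZZ^2}$ with the uniform product measure, which is totally ergodic, and let $f(x)=x_0$.
The events $\{A_nf=1\}$ are independent and have probabilities $2^{-r(n)}$. Since
$\sum_{n\le N}r(n)\lesssim N$, all but $o(\#\Sq_N)$ elements of $\Sq_N$ satisfy
$r(n)\le(\log N)^{2/3}$. Hence $\sum_{n\in R}2^{-r(n)}=\infty$ for every $R\subset\Sq$ of positive
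upper density. By the Borel--Cantelli lemma and symmetry, for almost every $x$ the sequence
$(A_nf(x):n\in R)$ takes each of the values $1$ and $-1$ infinitely often.

\vspace{1ex}
\noindent{\bf Total ergodicity is necessary.} If the action of $q\ZZ^2$ is not ergodic, there is a
bounded function $f\ne0$ of mean zero with $T^zf=e(\theta\cdot z)f$, where $q\theta=0$. Let
$n\in q^{2k}\Sq$. For $\ell^a\,\|\,q$, the proportion of $z\in S_n$ not divisible by $\ell^a$ is at
most $2a/(2ka+1)<1/k$. The other prime powers dividing $q$ divide every $z\in S_n$. Thus for large
$k$ at least three quarters of the points of $S_n$ are divisible by $q$, and $|A_nf|\ge|f|/2$. By
Landau's theorem the set $q^{2k}\Sq$ has density $q^{-2k}>0$ in $\Sq$.

\vspace{1ex}
\noindent{\bf The exponent $\varrho$ cannot exceed $p$.} Let $p<p_1<\varrho$. Take the shift on
$[1,\infty)^{\ZZ^2}$ with independent coordinates such that $\mu(x_0>t)=t^{-p_1}$ for $t\ge1$, and
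let $f(x)=x_0$. Then $f\in L^p(\mu)$. As $\sum_{z\ne0}|z|^{-2}=\infty$, almost surely
$x_z>|z|^{2/p_1}$ for infinitely many $z$. For the corresponding $n=|z|^2$ we have
$A_nf(x)\ge n^{1/p_1-o(1)}$. So the means in Theorem \ref{thm:1} are unbounded almost everywhere.

\end{document}
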